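\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Flatness, Pluriharmonicity and Griffiths Positivity]{Short Proofs of the Liu--Xu Characterizations of Griffiths Positivity, Pluriharmonicity and Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Xu proved that a measurable Hermitian metric is smooth and flat exactly when equality holds in the optimal $L^p$-extension condition. The rank one case settles a conjecture of Inayama on pluriharmonic functions. We give a short, self-contained proof: by Hadamard's inequality, the minimal extensions of an orthonormal basis form a unitary holomorphic frame. Curvature currents are not needed. We also derive their quantitative characterization of Griffiths positivity by completing a square.
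\end{abstract}

\keywords{Flatness, Pluriharmonicity, Griffiths positivity, Optimal $L^p$-extension, Singular Hermitian metric, Hadamard's inequality}

\subjclass[2020]{31C10, 32L15, 32A36, 32D15}

\maketitle

\section{Introduction}

Positive curvature makes it possible to extend holomorphic sections with control of their norms. The basic result is the Ohsawa--Takegoshi theorem \cite{OT87}, whose optimal form is due to B{\l}ocki \cite{Blocki} and Guan--Zhou \cite{GZ15}. In the other direction, Deng, Ning, Wang and Zhou \cite{DNW,DNWZ} recovered plurisubharmonicity and Griffiths semi-positivity from the optimal estimate. Inayama \cite{InaIndex} then asked what can be said when that estimate is improved, and when it is an equality. Liu and Xu \cite{LX} answered with the three theorems below. The purpose of this note is to simplify their proofs, above all that of Theorem \ref{Thm:Flat}.

Throughout, $E$ is a holomorphic vector bundle of rank $m$ over a domain $\Omega\subset\C^n$, $\omega=i\partial\bar\partial|z|^2$, and $\fint$ denotes the average for Lebesgue measure. A \textit{holomorphic cylinder} is a set $P=P_{A,r,s}=A(\mathbb{D}_r\times\mathbb{B}^{n-1}_s)$ with $A$ unitary and $r,s>0$. Its size is measured by
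$$ \fd(P)^2:=\fint_P|z|^2=\tfrac12r^2+\tfrac{n-1}{n}s^2. $$
The first theorem concerns smooth metrics.

\begin{theorem}[{\cite[Theorem 1.1]{LX}}]\label{Thm:Grif}
For a smooth Hermitian metric $h$ on $E$, a point $x\in\Omega$ and a real number $c$, the following are equivalent:
\begin{itemize}
\item[(i)] $i\Theta_h\geqslant_{\textup{Grif}}c\,\omega\otimes\textup{Id}_E$ at $x$;
\item[(ii)] to each $\varepsilon>0$ corresponds a $\delta>0$ such that, whenever $x+P\subset\Omega$ and $\fd(P)<\delta$, every $\xi\in E_x$ extends to an $f\in\Gamma(x+P,E)$ with
$$ \fint_{x+P}|f|_h^2\leqslant\big(1-(c-\varepsilon)\fd(P)^2\big)|\xi|_h^2. $$
\end{itemize}
\end{theorem}

The other two theorems assume only measurability. The next one answers a conjecture of Inayama, who had treated smooth weights in \cite{InaIndex} and continuous weights in \cite{InaNote}, both for $p=2$.

\begin{theorem}[{\cite[Theorem 1.3]{LX}}]\label{Thm:PH}
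For $p>0$ and a measurable function $\varphi:\Omega\to\mathbb{R}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is pluriharmonic;
\item[(ii)] every cylinder $x+P\subset\Omega$ satisfies
\begin{equation}\label{Eq:PH}
\inf\Big\{\fint_{x+P}|f|^pe^{-\varphi}: f\in\mathcal{O}(x+P),\ f(x)=1\Big\}=e^{-\varphi(x)};
\end{equation}
\item[(iii)] for some continuous $\gamma:\Omega\to(0,\infty)$, the equality \eqref{Eq:PH} holds whenever $x+P\Subset\Omega$ and $\fd(P)<\gamma(x)$.
\end{itemize}
\end{theorem}

This is the rank one case of the main theorem.

\begin{theorem}[{\cite[Theorem 1.5]{LX}}]\label{Thm:Flat}
Let $p>0$, and let $h$ be a singular Hermitian metric on $E$ with $0<\det h<+\infty$ at every point, that is, a measurable family of positive definite Hermitian forms on the fibers. The following are equivalent:
\begin{itemize}
\item[(i)] $h$ is smooth and $\Theta_h\equiv0$;
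\item[(ii)] every cylinder $x+P\subset\Omega$ satisfies
\begin{equation}\label{Eq:Flat}
\inf\Big\{\fint_{x+P}|f|_h^p: f\in\Gamma(x+P,E),\ f(x)=v\Big\}=|v|_h^p\qquad\text{for all }v\in E_x;
\end{equation}
\item[(iii)] for some continuous $\gamma:\Omega\to(0,\infty)$, the equality \eqref{Eq:Flat} holds whenever $x+P\Subset\Omega$ and $\fd(P)<\gamma(x)$.
\end{itemize}
\end{theorem}

The proof in \cite{LX}, the only one we know of, begins by showing that $h$ is upper semi-continuous and Griffiths semi-negative. Lower semi-continuity is then obtained from extensions with moving centers, and Griffiths semi-positivity from \cite{DNWZ}. Next, Raufi's theorem \cite{Raufi} on the curvature currents of continuous metrics is applied to $h$ and to its dual, which shows that the curvature current vanishes. A bootstrap finally gives smoothness.

We keep the first of these stages, in shortened form, and replace all the others by work on a single cylinder. Let $f_1,\dots,f_m$ be minimal extensions of an orthonormal basis of $E_x$, and let $G$ be their Gram matrix. Then
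$$ 0\leqslant\frac p2\fint_{x+P}\log\det G\leqslant\sum_{\alpha=1}^m\fint_{x+P}\big(|f_\alpha|_h^p-1\big)\leqslant0, $$
because $\log\det G$ is plurisubharmonic (psh) and vanishes at $x$. Equality forces $G\equiv I$. This gives continuity, smoothness and flatness at the same time.

The idea of extending an orthonormal basis and comparing the determinant of its Gram matrix with the diagonal entries comes from Hacon, Popa and Schnell \cite[\S26]{HPS}. They use it, with $p=2$, for semi-positively curved metrics that have the minimal extension property and a flat determinant. Our observation is that it suffices for $\log\det h$ to be psh, and that \eqref{Eq:Flat} supplies this for every $p>0$. The two lemmas of Section \ref{Sec:Pre} are known. We prove them in full, so that the argument rests only on textbook facts.

For Theorem \ref{Thm:Grif}, Liu and Xu pass to the dual bundle and use Jensen's inequality. Inayama \cite{InaExp} later deduced the theorem from an asymptotic expansion of the minimal $L^2$ integral, found by estimating the minimizer. Wang and Xu \cite{WX} obtained the expansion for scalar weights on balanced domains. We also go through the expansion, but we get it from a pointwise identity valid for every extension, so no minimizer is needed. The one-disc theorem \cite[Theorem 1.4]{LX}, which follows from earlier work of Guan and Mi, is not treated here; see \cite{Xu} for its extension to balls.

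Section \ref{Sec:Pre} contains the two lemmas. Theorem \ref{Thm:Grif} is proved in Section \ref{Sec:Grif}. Theorems \ref{Thm:Flat} and \ref{Thm:PH} are proved in Section \ref{Sec:Flat}, which does not depend on Section \ref{Sec:Grif}.

\section{Preliminaries}\label{Sec:Pre}

We count the constant $-\infty$ as psh and use the following standard facts \cite[Chapter I, \S\S4--5]{Demailly}. A psh function $u\not\equiv-\infty$ on a domain is locally integrable. Its convolutions $u*\rho_\varepsilon$ with the usual radial mollifiers decrease to $u$ at every point. In particular, psh functions that agree almost everywhere are equal. Decreasing limits of psh functions are psh.

\begin{lemma}[cf.\ \cite{DNW}]\label{Lem:Mean}
\textup{(a)} If $u$ is psh on $x+P$ and $\max(u,0)$ is integrable there, then $u(x)\leqslant\fint_{x+P}u$.

\textup{(b)} An upper semi-continuous function $u$ on an open set is psh if $u(x)\leqslant\fint_{x+P}u$ for each $x$ and all sufficiently small cylinders $P$.
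\end{lemma}

\begin{proof}
(a) Average the inequality $u(x)\leqslant\frac1{2\pi}\int_0^{2\pi}u(x+e^{i\theta}w)\,d\theta$ over $w\in P$, and use $e^{i\theta}P=P$.

(b) The mean of $u$ over $x+P_{A,r,s}$ equals the mean of $u(x+A(\tau,sw))$ over $(\tau,w)\in\mathbb{D}_r\times\mathbb{B}^{n-1}_1$. Let $s\to0$. Upper semi-continuity and Fatou's lemma give $u(x)\leqslant\fint_{\mathbb{D}_r}u(x+A(\tau,0))$ for all small $r$. Hence $u$ is subharmonic on every complex line.
\end{proof}

In a local trivialization we regard sections as column vectors and write $|v|_h^2=v^*hv$. We recall the construction of normal frames. If $H$ is a smooth positive definite matrix function near $a\in\C^n$, put $B=H(a)^{-1/2}$ and
$$ N(z)=B\exp\Big(-\sum\nolimits_j(z_j-a_j)\,B\,\partial_jH(a)\,B\Big). $$
Then $N:\C^n\to\textup{GL}(m,\C)$ is holomorphic, and the first derivatives of $N^*HN$ vanish at $a$. Thus
\begin{equation}\label{Eq:Normal}
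N^*HN=I+O(|z-a|^2).
\end{equation}

For $m=1$, the next lemma is the classical test for the logarithm of a function to be psh, which Inayama \cite{InaNote} applied to the present problem. In higher rank, see \cite{BP,Raufi,PT}.

\begin{lemma}\label{Lem:Det}
Let $H$ be a function on an open set $U\subset\C^n$ whose values are positive semi-definite Hermitian $m\times m$ matrices. If $f^*Hf$ is psh on $U$ for every holomorphic map $f:\C^n\to\C^m\setminus\{0\}$, then $\log\det H$ is psh.
\end{lemma}

\begin{proof}
Taking $f$ constant, we see that $H$ is Borel and locally bounded, and that the smooth positive definite matrices $H_\varepsilon=H*\rho_\varepsilon+\varepsilon I$ decrease to $H$ as $\varepsilon\searrow0$. They inherit the hypothesis, because with $f_w=f(\cdot+w)$,
$$ (f^*H_\varepsilon f)(z)=\int(f_w^*Hf_w)(z-w)\,\rho_\varepsilon(w)\,d\lambda(w)+\varepsilon|f(z)|^2. $$
So we may assume that $H$ is smooth and positive definite.

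Fix $a\in U$ and let $G=N^*HN$ as in \eqref{Eq:Normal}. Then $\log\det G=\tr G-m+O(|z-a|^4)$, and $\log\det G-\log\det H=\log|\det N|^2$ is pluriharmonic. Therefore $i\partial\bar\partial\log\det H=i\partial\bar\partial\tr G$ at $a$. This form is nonnegative, by the hypothesis applied to the columns of $N$.
\end{proof}

\section{The Characterization of Griffiths Positivity}\label{Sec:Grif}

\begin{proof}[Proof of Theorem \ref{Thm:Grif}]
Take $x=0$ and, by \eqref{Eq:Normal}, a frame in which $h=I+O(|z|^2)$. By homogeneity we consider only unit vectors $\xi$, which we also view as constant sections. In this frame, (i) says that
$$ R(a,\xi):=-\sum\nolimits_{j,k}a_j\bar a_k\;\xi^*\partial_j\bar\partial_kh(0)\,\xi\ \geqslant\ c|a|^2\qquad\text{for all }a\in\C^n\text{ and all unit }\xi. $$
Below, $P$ is small and all error terms are uniform in $P$ and $\xi$. Note that $|z|^2\leqslant2\fd(P)^2$ on $P$. Since $e^{i\theta}P=P$, a monomial $z^\mu\bar z^\nu$ with $|\mu|\neq|\nu|$ has mean zero on $P$. Taylor's formula therefore gives
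\begin{equation}\label{Eq:Taylor}
\fint_P|\xi|_h^2=1-\fint_PR(z,\xi)+O(\fd(P)^4).
\end{equation}

(i) $\Rightarrow$ (ii): The right side of \eqref{Eq:Taylor} is at most $1-c\,\fd(P)^2+O(\fd(P)^4)$. So the constant section has the required property, as in \cite{LX}.

(ii) $\Rightarrow$ (i): Let $f$ be any square integrable holomorphic section on $P$ with $f(0)=\xi$. Completing the square, we have
$$ |f|_h^2-|\xi|_h^2=2\operatorname{Re}\xi^*(f-\xi)+|f-h^{-1}\xi|_h^2-|\xi-h^{-1}\xi|_h^2. $$
On the right, the first term has mean zero, the second is nonnegative, and the third is $O(|z|^4)$. Hence $\fint_P|f|_h^2\geqslant\fint_P|\xi|_h^2-O(\fd(P)^4)$. For the section provided by (ii), this and \eqref{Eq:Taylor} yield
$$ \fint_PR(z,\xi)\geqslant(c-\varepsilon)\fd(P)^2-O(\fd(P)^4). $$
Given a unit vector $a$, take $P=P_{A,r,s}$ with $a$ as the first column of $A$. Letting $s\to0$ and dividing by $r^2/2$, we get $R(a,\xi)\geqslant c-\varepsilon-O(r^2)$. Now let $r\to0$ and then $\varepsilon\to0$.
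\end{proof}

\section{The Characterizations of Flatness and Pluriharmonicity}\label{Sec:Flat}

\begin{proof}[Proof of Theorem \ref{Thm:Flat}]
(i) $\Rightarrow$ (ii): The Chern connection is flat and $x+P$ is simply connected, so an orthonormal basis of $E_x$ extends to a parallel frame on $x+P$. This frame is orthonormal, and it is holomorphic because the $(0,1)$-part of the connection is $\bar\partial$. In it, $|f|_h^p$ is the psh function $|f|^p$. Lemma \ref{Lem:Mean}(a) gives ``$\geqslant$'' in \eqref{Eq:Flat}, and constant sections give equality.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i): The conclusion is local. We work on a ball $U\Subset\Omega$ on which $E$ is trivial and whose diameter is less than $\inf_U\gamma$. Then \eqref{Eq:Flat} holds for every cylinder $x+P\subset U$. In particular,
\begin{equation}\label{Eq:Sub}
|f(x)|_h^p\leqslant\fint_{x+P}|f|_h^p\qquad\text{for all }f\in\Gamma(x+P,E).
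\end{equation}

\medskip
\textit{Step 1: $h$ is locally bounded, and $|f|_h^p$ is psh for each local holomorphic section $f$.}

As in \cite{LX}, we compare nested cylinders. Fix $x+P\subset U$ and $0<t<1$. If $y\in x+(1-t)P$, then $y+tP\subset x+P$ by convexity. So \eqref{Eq:Sub}, applied at $y$, gives
\begin{equation}\label{Eq:Nested}
|g(y)|_h^p\leqslant t^{-2n}\fint_{x+P}|g|_h^p\qquad\text{for }g\in\Gamma(x+P,E),\ y\in x+(1-t)P.
\end{equation}
By \eqref{Eq:Flat}, the vectors of a basis of $E_x$ have extensions for which the right side is finite. Near $x$ these extensions form a holomorphic frame of bounded $h$-length. Hence the matrix $h$ is bounded near $x$.

Now let $f$ be holomorphic near $x$, and let $g\in\Gamma(x+P,E)$ satisfy $g(x)=f(x)$. Since $h$ is bounded near $x$, we have $|f(y)-g(y)|_h\to0$ as $y\to x$. Thus
$$ \limsup_{y\to x}|f(y)|_h^p=\limsup_{y\to x}|g(y)|_h^p\leqslant t^{-2n}\fint_{x+P}|g|_h^p. $$
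Let $t\to1$ and take the infimum over $g$, which is $|f(x)|_h^p$ by \eqref{Eq:Flat}. This shows that $|f|_h^p$ is upper semi-continuous. It is psh by \eqref{Eq:Sub} and Lemma \ref{Lem:Mean}(b).

\medskip
\textit{Step 2: each $|f|_h^2$ is psh, and so is $\psi:=\log\det h$.}

A nowhere vanishing entire function has the form $e^q$, and $|e^q|^2|f|_h^p=|e^{2q/p}f|_h^p$ is psh by Step 1. Lemma \ref{Lem:Det}, applied to the $1\times1$ matrix $|f|_h^p$, shows that $\log|f|_h$ is psh. Hence $|f|_h^2$ is psh. Applying the same lemma to $h$, we find that $\psi$ is psh. Being finite, $\psi$ is locally integrable on $U$.

\medskip
\textit{Step 3: the infimum in \eqref{Eq:Flat} is attained when $x+P\Subset U$.}

Choose $M\geqslant1$ with $h\leqslant MI$ on $x+P$. There the least eigenvalue of $h$ is at least $M^{1-m}e^{\psi}$, so the Euclidean norm of a section satisfies $|g|^2\leqslant M^{m-1}e^{-\psi}|g|_h^2$. Since $\log t\leqslant t$,
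$$ \log^+|g|^2\leqslant\tfrac2p|g|_h^p+|\psi|+(m-1)\log M. $$
For a minimizing sequence $(g_j)$, the nonnegative psh functions $\log^+|g_j|^2$ are therefore bounded in $L^1(x+P)$. By the mean value inequality they are locally uniformly bounded. Montel's theorem gives a holomorphic limit of a subsequence, and by Fatou's lemma this limit is a minimizer.

\medskip
\textit{Step 4: the minimizers form a unitary frame.}

Fix $x+P\Subset U$. By Step 3, an orthonormal basis of $E_x$ extends to holomorphic sections $f_1,\dots,f_m$ on $x+P$ with $\fint_{x+P}|f_\alpha|_h^p=1$. Let $F$ be the matrix with these columns, and put $G=F^*hF$. Hadamard's inequality and $\log t\leqslant t-1$ give, at every point,
\begin{equation}\label{Eq:Hadamard}
\frac p2\log\det G\leqslant\sum_{\alpha=1}^m\log|f_\alpha|_h^p\leqslant\sum_{\alpha=1}^m\big(|f_\alpha|_h^p-1\big).
\end{equation}
Where both inequalities are equalities, $G$ has unit diagonal and determinant one, so $G=I$.

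The right side of \eqref{Eq:Hadamard} is integrable with mean zero. The left side vanishes at $x$ and is psh, since $\log\det G=\log|\det F|^2+\psi$. By Lemma \ref{Lem:Mean}(a), its mean is nonnegative. The two sides therefore agree almost everywhere, and $G=I$ almost everywhere.

For each $v\in\C^m$, the function $v^*Gv=|Fv|_h^2$ is psh by Step 2. It equals $|v|^2$ almost everywhere, hence everywhere. Thus $G\equiv I$, and $f_1,\dots,f_m$ is a unitary holomorphic frame on $x+P$. In this frame $h$ is the identity matrix, so it is smooth and $\Theta_h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:PH}]
Apply Theorem \ref{Thm:Flat} to the metric $h=e^{-2\varphi/p}$ on the trivial line bundle. Here $|f|_h^p=|f|^pe^{-\varphi}$, so \eqref{Eq:Flat} is equivalent to \eqref{Eq:PH} by homogeneity. Moreover, $h$ is smooth and flat exactly when $\varphi$ is pluriharmonic.
\end{proof}

\begin{remark}
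For Theorem \ref{Thm:PH} alone, Steps 3 and 4 can be omitted, and no normal family argument remains. Step 2 shows that $-\varphi$ is psh, so $\fint_{x+P}\varphi\leqslant\varphi(x)$ for $x+P\Subset U$. If $f(x)=1$ and $|f|^pe^{-\varphi}$ is integrable, then Jensen's inequality, used as in \cite{DNW}, gives
$$ \log\fint_{x+P}|f|^pe^{-\varphi}\geqslant p\fint_{x+P}\log|f|-\fint_{x+P}\varphi\geqslant-\fint_{x+P}\varphi. $$
Taking the infimum over $f$ yields $\varphi(x)\leqslant\fint_{x+P}\varphi$. So the locally integrable function $\varphi$ equals its means over cylinders. It is therefore continuous, and it is psh by Lemma \ref{Lem:Mean}(b). Since $-\varphi$ is also psh, $\varphi$ is pluriharmonic.
\end{remark}

\end{document}
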